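# Birational rowmotion on polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polygon with horizontal, vertical and diagonal sides cuts a poset out of the square grid. Galashin and Pylyavskyy conjectured that birational rowmotion on this poset has a strong $\tau$-sequence with at most quadratic degree growth whenever the polygon is convex, and that cylindric posets have zero algebraic entropy. We prove both conjectures, and we determine all polygons whose large dilates have zero algebraic entropy. Besides the convex polygons, the answer contains non-convex families, such as the Young diagrams with two distinct parts. Quadratic growth comes from a Laurent property of the octahedron recurrence on surfaces with reflex corners. Exponential growth comes from comparing singularities with a planar random walk.

## 1. Introduction

Let $P$ be a finite poset, and let $\hat P$ be obtained from it by adding a minimum $\hat0$ and a maximum $\hat1$. *Birational rowmotion*, due to Einstein and Propp [EP], is the map $\phi:X\mapsto X'$ on labelings of $P$ determined by

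$$X_vX'_v=\Big(\sum_{w\gtrdot v}X_w\Big)\Big(\sum_{u\lessdot v}\frac1{X'_u}\Big)^{-1},\qquad v\in P,$$

where $\hat0$ and $\hat1$ carry the label $1$. It is periodic for rectangles and several triangles (Grinberg–Roby [GR2]), for minuscule posets (Okada [Ok]), and for trapezoids (Johnson–Liu [JL2]).

Galashin and Pylyavskyy [GP] realized $\phi$ as a coefficient-free *$R$-system* and asked about integrability in place of periodicity. One of their tests is the vanishing of the *algebraic entropy* $\lim_k\frac1k\log\deg\phi^k$ of Bellon and Viallet [BV]. They conjectured that it vanishes for cylindric posets, and that every *octagon*, meaning a convex piece of the grid with sides at multiples of $\pi/4$, admits a strong $\tau$-sequence with at most quadratic degree growth [GP, §13].

In this paper we prove these conjectures as part of a classification. Call $(x,y)\in\mathbb Z^2$ a *node* if $x+y$ is even and a *cell* if $x+y$ is odd. We identify a cell $v$ with the square whose corners are the nodes $v\pm(1,0)$ and $v\pm(0,1)$. A *polygon* is a simple polygon $\Pi$ with vertices at nodes and with horizontal, vertical or diagonal sides. Its horizontal and vertical sides are called *mirrors*.

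The poset $P(\Pi)$ consists of the cells whose centers lie inside $\Pi$ or on a vertical side, with cover relations $(x,y)\lessdot(x\pm1,y+1)$. Convex polygons give the octagons. All connected skew shapes arise from polygons without mirrors.

A *notch* is a reflex vertex from which two diagonal sides both go up or both go down, like an inner corner of a Young diagram.

**Definition 1.1.** A polygon is *balanced* if all its reflex vertices are notches and one of the following holds.

- It has no mirrors, and it has either at most one notch, or exactly two notches, which bisect the perimeter.
- It has mirrors, whose removal breaks the boundary into *arcs*. Every notch is the midpoint of its arc, and the angles at both ends of that arc equal $\pi/4$.

In particular, every convex polygon is balanced.

**Theorem 1.2.** *Let $\Pi$ be a polygon.*

1. *If $\Pi$ is balanced, then birational rowmotion on $P(\Pi)$ satisfies $\deg\phi^k=O(k^2)$.*
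2. *If $\Pi$ is not balanced, then birational rowmotion on $P(N\Pi)$ has positive algebraic entropy for all sufficiently large integers $N$.*

**Theorem 1.3.** *The $R$-system of every octagon, of every cylindric poset, and of $P(\Pi)$ for every balanced $\Pi$, has a strong $\tau$-sequence with degrees $O(k^2)$ and has zero algebraic entropy.*

The notches of a Young diagram lie in an open half of its perimeter. This gives the following special case.

**Corollary 1.4.** *Birational rowmotion on a Young diagram with at most two distinct parts has at most quadratic degree growth. Given any other Young diagram, replacing each box by an $N\times N$ block yields positive entropy for all large $N$.*

Some size assumption is needed in Theorem 1.2(2): a long staircase drawn with diagonal sides is unbalanced, but its poset is an octagon. We do not classify the small unbalanced polygons of zero entropy.

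Several ingredients come from earlier work. On a rectangle, our recurrence (5.2) is the bounded octahedron recurrence of Henriques and Kamnitzer [HK, He]. The expression of rowmotion on a rectangle through the octahedron recurrence is due to Glick and Grinberg and to Johnson and Liu; see [JL1]. Reflections in walls were used in [GR2, DK]. Our Laurent criterion is related to those of [FZ, LP], and uses generic coefficients as in [GHK]. The idea of computing degrees by counting singularities is Halburd's [Ha].

Part 1 develops tools that do not depend on the shape of the poset. Part 2 applies them to polygons. Sections 5–7 prove Theorems 1.2(1) and 1.3, and Sections 8–9 prove Theorem 1.2(2). The same mechanism underlies both directions. A singularity created at a notch splits into two pulses that run along the boundary. They annihilate if they reach a notch together, and otherwise they scatter into the interior.

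# Part 1. General tools

## 2. Singularities of birational rowmotion

Let $K=\mathbb C(z_1,\dots,z_d)$ and $\Omega=d\log z_1\wedge\dots\wedge d\log z_d$. A *chart* is a $d$-tuple generating $K$ whose logarithmic volume form is $\pm\Omega$. A *prime* of a chart is the valuation given by the multiplicity of an irreducible Laurent polynomial in that chart.

**Lemma 2.1.** *Let $\mathbf z'$ be a chart, let $\nu$ be a valuation, and put $n=(\nu(z'_i))_i$. Grade the Laurent polynomials in $\mathbf z'$ by $n$, writing $g=\sum_jg_j$.*

1. *If $\nu$ is a prime of $\mathbf z$, there is an irreducible Laurent polynomial $f$ in $\mathbf z'$, homogeneous of degree $0$, such that*
$$\nu(g)=\min_j\,(j+\operatorname{mult}_fg_j)\quad\text{for all }g.$$
*In particular, if $n=0$ then $\nu$ is a prime of $\mathbf z'$.*
2. *If $\nu=\operatorname{ord}_{z_i}$, then $\nu(g)=\min\{j:g_j\ne0\}$.*

*Proof.* A form $\bigwedge_i d\log g_i$ has at most a simple pole along $\nu$. Taking its residue shows that it has a pole exactly when some $\nu(g_i)$ is nonzero and a basis of the monomials of order $0$ in the $g_i$ has algebraically independent residues. This proves (2).

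In case (1), $\Omega$ has order $0$. Suppose $n\ne0$. After a monomial change of coordinates, $n=(e,0,\dots,0)$ with $e>0$. Let $\mathfrak p$ be the ideal of Laurent polynomials in $z'_2,\dots,z'_d$ of positive order. It is nonzero, because $\Omega$ has no pole. Choose regular parameters $f_1,\dots,f_c$ of the local ring at $\mathfrak p$, and units $h_j$ lifting a transcendence basis of its residue field. Then

$$\Omega=(\text{unit})\cdot f_1\cdots f_c\cdot d\log z'_1\wedge\bigwedge_i d\log f_i\wedge\bigwedge_jd\log h_j.$$

Comparing orders, we find that $c=1$, that $\nu(f_1)=1$, and that the logarithmic form on the right has a pole. So $\mathfrak p=(f)$ is principal, and the residue of $z'_1/f^e$ is transcendental over the residue field of $\mathfrak p$. The formula follows. For $n=0$, use the same argument with $\mathfrak p$ in the ring of all $d$ variables. ∎

For a poset $P$ and $v\in P$, put $U_v=\sum_{w\gtrdot v}X_w$ and $D_v=\sum_{u\lessdot v}X_u^{-1}$. The *toggle* at $v$ replaces $X_v$ by $U_v/(D_vX_v)$. Rowmotion is a composition of toggles. A *state* is a labeling obtained by toggles from a labeling by indeterminates.

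All states are charts. Each toggle preserves the superpotential of [GP, §5],

$$W=\sum_{v\lessdot w\text{ in }\hat P}X_w/X_v,$$

since it exchanges $U_v/X_v$ with $X_vD_v$. Given a valuation $\nu$ and a state, put $n_v=\nu(X_v)$, so that $n_{\hat0}=n_{\hat1}=0$. An edge $v\lessdot w$ is *tight* if $n_w-n_v=-1$.

**Lemma 2.2.** *Let $\nu$ be a prime of one state, and let $n,f$ describe it in another. If $n\neq0$, then $n_w-n_v\ge-1$ on every edge, tight edges exist, and $f$ divides the sum $W_{-1}$ of $X_w/X_v$ over the tight edges.*

*Proof.* The differences $n_w-n_v$ sum to zero along each maximal chain, so their minimum $-m$ is negative. Since $\nu(W)\ge0$, Lemma 2.1 gives $f^m\mid W_{-m}$. It remains to show that $W_{-m}$ is squarefree.

Identify $\hat0$ with $\hat1$ and give this vertex its own variable, making $W$ homogeneous. The edges occurring in $W_{-m}$ form an acyclic digraph. Let $v$ be one of its sources. Then $W_{-m}=L/X_v+Q$, where $L$ is a nonzero linear form and $L,Q$ do not involve $X_v$. A repeated factor cannot involve $X_v$, so its square would divide $L$. This is impossible. ∎

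Note that the inequalities $n_w-n_v\ge-1$ imply $|n_v|\le|P|$ for all $v$.

## 3. From degrees to $\tau$-sequences

Following [GP, §8], a *strong $\tau$-sequence* is a sequence of tuples of Laurent polynomials with three properties:

- Each tuple is a fixed rational function of the preceding one.
- The entries of each tuple are monomials or irreducible, and are pairwise coprime.
- A fixed monomial substitution turns the sequence into a trajectory of $\phi$ with generic initial point.

As in the Somos examples of [GP], a polynomial may reappear in a later tuple.

**Proposition 3.1.** *If $\deg\phi^k=O(k^2)$, then there is a strong $\tau$-sequence with degrees $O(k^2)$.*

*Proof.* Let $X^{(k)}=\phi^k(X)$, let $\mathcal V_k$ be the set of primes of $X^{(k)}$, and put $\mathcal V=\bigcup_{k\in\mathbb Z}\mathcal V_k$. By Lemmas 2.1 and 2.2, the set $\mathcal V\setminus\mathcal V_0=\{\nu_1,\dots,\nu_m\}$ is finite. Shifting time gives $\mathcal V\setminus\mathcal V_k=\{\nu_1^k,\dots,\nu_m^k\}$.

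Set $A_i(0)=1$. If $\nu_i^{k+1}=\nu_j^k$, set $A_i(k+1)=A_j(k)$. Otherwise $\nu_i^{k+1}$ is the prime of $g_i(X^{(k)})$ for an irreducible $g_i$ independent of $k$, and we set

$$A_i(k+1)=m_i(k)\,g_i(X^{(k)})\prod_jA_j(k)^{-\nu_j(g_i)}.$$

Here $m_i(k)$ is the monomial in $X$ that makes $m_i(k)g_i(X^{(k)})$ have order zero in every $X_v$. By induction, a prime $\nu\in\mathcal V_0$ has $\nu(A_i(k))=1$ if $\nu=\nu_i^k$, and $\nu(A_i(k))=0$ otherwise. Thus each $A_i(k)$ is a constant or an irreducible polynomial, these are pairwise coprime for fixed $k$, and

$$X_v^{(k)}=B_v(k)\prod_iA_i(k)^{\nu_i(X_v)}$$

for Laurent monomials $B_v(k)$. A nonconstant $A_i(k)$ occurs in some $X_v^{(k)}$, because $\nu_i^k\notin\mathcal V_k$. Hence the $A_i(k)$, and then the $B_v(k)$, have degree $O(k^2)$.

By Lemma 2.1(2), the valuation $\operatorname{ord}_{X_v}$ is determined by its values on $X^{(k)}$. These values are bounded, since $\operatorname{ord}_{X_v}W\ge-1$. So this valuation is periodic under $\phi$, and $m_i(k)$ is periodic in $k$. The tuple formed by the $A_i(k)$, the $B_v(k)$, and one period $m_i(k),m_i(k+1),\dots$ of each $m_i$ is the required sequence. ∎

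## 4. A criterion for the Laurent property

Let $\Gamma$ be a finitely generated free abelian group, written multiplicatively. A *binomial recurrence* consists of a finite *cluster* of variables and an infinite sequence of steps, in which every variable is eventually removed. Step $k$ replaces a variable $w_k$ of the cluster by a new variable $w'_k$ with

$$w_kw'_k=M_k^++M_k^-.$$

Here $M_k^\pm$ are coprime monomials in the other variables of the cluster, with coefficients in $\Gamma$. Put $\rho_k=M_k^+/M_k^-$.

Regard all variables as independent symbols. If a variable $\xi$ divides $M_k^\pm$, call the Laurent monomial $w_kw_k'/M_k^\mp$ a *$\xi$-truncation*. Write $\equiv_\xi$ for equality of Laurent monomials, including their coefficients, modulo the group generated by the $\xi$-truncations.

**Proposition 4.1.** *Suppose that whenever a variable $\xi$ is inserted at step $i$ and removed at step $j$, we have $\rho_j\equiv_\xi\rho_i$ or $\rho_j\equiv_\xi\rho_i^{-1}$. Then every variable is a Laurent polynomial over $\mathbb C[\Gamma]$ in the initial cluster.*

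*Proof.* For each such $\xi$, fix an identity

$$\rho_j^{\pm1}=\rho_i\prod_{i<k<j}r_{\xi,k},\tag{4.1}$$

where $r_{\xi,k}$ is $1$ or a power of the $\xi$-truncation at step $k$.

We first add generic coefficients. Let $\Lambda$ be the free abelian group with one generator for each initial variable. Multiply $M_k^-$ by an element $\lambda_k\in\Lambda$, changing the ratios and truncations accordingly. If $w_k$ is initial, $\lambda_k$ is its generator. Otherwise $\lambda_k$ is chosen so that (4.1) remains true for $\xi=w_k$. It suffices to treat the new recurrence, since we can then set $\Lambda$ to $1$.

For a non-initial $\xi$ in the cluster after step $m$, put

$$\mu_\xi=\rho_i\prod_{i<k\le m}r_{\xi,k}.$$

This involves no variable inserted after step $m$. By (4.1), it also involves no variable already removed. So it is a Laurent monomial in the current variables other than $\xi$. For initial $\xi$, let $\mu_\xi$ be its generator.

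The $\Lambda$-components of the $\mu_\xi$ always form a basis of $\Lambda$. Indeed, step $k$ replaces the basis element $\lambda_k^{\pm1}$ by $\lambda_k^{-1}$ and multiplies the others by powers of $\lambda_k$. Hence the binomials $1+\mu_\xi$ are irreducible and pairwise non-associate. Likewise $1+\rho_k$ is irreducible, and is not associate to $1+\mu_\xi$ for $\xi\ne w_k$.

Every cluster, together with bases of $\Gamma$ and $\Lambda$, is a chart. Let $\nu$ be a prime of the initial chart. We claim that at each stage either all variables have order $0$, or a single variable $\xi$ has order $1$, the others have order $0$, and $\nu(1+\mu_\xi)>0$.

In the first case, Lemma 2.1 shows that the next binomial has order $0$ or $1$, so the claim persists. In the second case, Lemma 2.1 holds with $f=1+\mu_\xi$, and there are three possibilities for the next step.

- It removes $\xi$. Its binomial has order $1$, so the new variable has order $0$.
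- One of its monomials contains $\xi$. The new variable has order $0$ and the truncation has residue $1$, so the residue of $\mu_\xi$ remains $-1$.
- It does not involve $\xi$. Its binomial is not divisible by $f$, so the new variable has order $0$.

Thus no variable has a pole at any prime of the initial chart. ∎

# Part 2. Polygons

## 5. The octahedron recurrence on a doubled polygon

Let $P=P(\Pi)$. For $v=(x,y)\in P$ and $t\equiv y\pmod2$, define $X_v(t)$ by

$$X_v(t+1)X_v(t-1)=U_v(t)/D_v(t),\tag{5.1}$$

starting from indeterminates at times $0$ and $1$. The values at times $t$ and $t+1$ form a state, denoted $(t,t+1)$. The labelings $X_v^{(k)}=X_v(2k+y)$ form a trajectory of $\phi$. So two steps of (5.1) are birationally conjugate to $\phi$, and have the same degree growth up to constant factors.

In this section, assume only that all reflex vertices of $\Pi$ are notches. Then every vertical line meets $\Pi$ in a connected set, and vertical mirrors occur only at the extreme values of $x$.

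Glue two copies of $\Pi$ along their mirrors to form a surface $S$, and write $\bar p$ for the mirror image of $p$. The half-cells along the mirrors glue in pairs, so $S$ is tiled by squares. Its nodes have five types:

- off $\partial S$: *inner* nodes, of total angle $2\pi$, and *cone* nodes, of angle $\pi$, where two mirrors meet;
- on $\partial S$: *convex*, *flat* and *reflex* nodes, of angles $\pi/2$, $\pi$ and $3\pi/2$.

For $p$ at height $y$ and $t\equiv y+1\pmod 2$, define $T_p(t)$ by

$$
T_p(t+1)T_p(t-1)=
\begin{cases}
T_{p_1}T_{p_3}+T_{p_2}T_{p_4},&p\text{ inner or reflex},\\
(T_{q}+T_{\bar q})^2,&p\text{ a cone},\\
c_p\,T_{p'}T_{p''},&p\text{ flat or convex}.
\end{cases}\tag{5.2}
$$

The right side is evaluated at time $t$. Here $p_1,\dots,p_4$ are the neighbors of $p$ in cyclic order, $q,\bar q$ are the two neighbors of a cone, and $p',p''$ are the neighbors along $\partial S$.

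To specify $c_p$, temporarily give $\hat0$ and $\hat1$ labels $\alpha$ and $\beta$ that are powers of $2$. We require $\beta=2$ if the upper boundary of $\Pi$ has a horizontal side, and $\alpha=1/2$ if the lower boundary has one. Let $\kappa_v=2$ if $v$ is centered on a vertical mirror, and $\kappa_v=1$ otherwise. If a convex node $p$ is the top corner of some $v\in P$, put $c_p=\kappa_v\beta$. If it is the bottom corner, put $c_p=\kappa_v/\alpha$. In all other cases $c_p=1$.

**Proposition 5.1.** *If $T$ solves (5.2) and $T_p=T_{\bar p}$ for all $p$, then*

$$X_v(t)=T_{v+(0,1)}(t)\big/T_{v-(0,1)}(t)\tag{5.3}$$

*solves (5.1) with the labels $\alpha,\beta$.*

*Proof.* Let $p$ be the top corner of $v$, and let $a,b$ be its left and right corners in $S$. We claim that

$$\frac{T_p(t+1)T_p(t-1)}{T_a(t)T_b(t)}=\kappa_vU_v(t).$$

If $p$ is inner, reflex or flat, each term of the quotient is the ratio (5.3) for a cell immediately to the left or right of $p$. Away from the mirrors, these cells are exactly the upper covers of $v$. On a vertical mirror, the unique upper cover occurs twice. On a horizontal mirror, $v$ is maximal and both terms equal $1$, giving $\beta$. At a cone the quotient is $4=\kappa_v\beta$, and at a convex node it is $c_p=\kappa_v\beta$.

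The corresponding quotient for the bottom corner is $\kappa_vD_v(t)$. Divide the two identities. ∎

We fix initial data as follows. Put $T=1$ at the lowest node of each column of $\Pi$, determine the other values at times $0,1$ by (5.3), and extend symmetrically to $S$. All initial values are Laurent monomials in the initial $X_v$.

## 6. The Laurent property

Assume now that $\Pi$ is balanced. From each reflex node $F$, two *tracks* run along $\partial S$, each ending at the next reflex node it meets.

Suppose that a component of $\partial S$ has exactly one reflex node, and that the node halfway around is convex. The opposite corner of the cell at that convex node is then called *special*. We call $\Pi$ *degenerate* if two opposite corners of a cell coincide in $S$, or if some special node is not inner.

**Lemma 6.1.**

1. *The two tracks from $F$ have the same length $\ell$ and end at the same node $F'$, possibly $F$. Either each contains an odd number of convex nodes, or they are mirror images.*
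2. *If both the upper and lower boundaries have horizontal sides, then $\Pi$ is convex.*
3. *If $\Pi$ is degenerate, then $P(\Pi)$ is empty, a chain, or a hook with equal arms, possibly upside down.*

*Proof.* (1) Without mirrors, the first assertion is Definition 1.1. The convex corners along a track alternate between local extrema of $y$ and of $x$, beginning and ending with extrema of $y$. So their number is odd.

With mirrors, each component of $\partial S$ is the double of an arc. A notch gives two reflex nodes, and an end of angle $3\pi/4$ gives one. If both ends have angle $3\pi/4$, the tracks are mirror images. In the remaining cases the tracks have equal length, and each is symmetric about a convex node at its midpoint.

(2) If the upper boundary had both a horizontal side and a notch, the arc through that notch would have an end of angle $3\pi/4$. The same applies to the lower boundary.

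(3) Opposite corners coincide only if the apex of a half-cell lies on a second mirror. That mirror is parallel to the first, since otherwise the apex would be a reflex vertex other than a notch. Using (2), $\Pi$ then has width or height $1$, and $P(\Pi)$ is a chain or empty.

Suppose next that a special node $q$ is not inner. Without mirrors, $\Pi$ is a Young diagram with one notch, up to reflection. Then $q$ is the top corner of its first box and must be the notch. So $P(\Pi)$ is a hook with equal arms.

With mirrors, the convex node is a vertex of angle $\pi/4$, and $q$ is the other end of its mirror, of angle $\pi/2$ or $3\pi/4$. The exterior angles along the arc at the convex node sum to at least $\pi$. The same is true of any arc with a notch. Either $q$ contributes a further positive exterior angle, or there is only one arc. So there is no notch. Then $\Pi$ is convex and lies in a diagonal strip one cell wide, and $P(\Pi)$ is a chain. ∎

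**Theorem 6.2.** *If $\Pi$ is balanced and nondegenerate, then every $T_p(t)$ with $t\ge0$ is a Laurent polynomial in the initial $X_v$.*

The proof occupies the rest of this section.

### 6.1. Reduction to a binomial recurrence

Let $\Gamma$ be generated by $2$ and the initial $X_v$. The symbols $\gamma,\gamma'$ denote elements of $\Gamma$ that may vary from formula to formula.

On a component of $\partial S$ without reflex nodes, all values lie in $\Gamma$. For a reflex node $F$, define $\eta_F(t)=1$ for $t\le1$, and $\eta_F(t)=T_F(t)/\eta_{F'}(t-\ell)$ for $t\ge2$. Along a track $F=p_0,p_1,\dots,p_\ell=F'$ we have

$$T_{p_s}(t)=\gamma\,\eta_F(t-s)\,\eta_{F'}(t-\ell+s).\tag{6.1}$$

Indeed, this holds for $t=0,1$ and for $s=0,\ell$, and it propagates by the last line of (5.2).

At a cone, write $T_p(t)=Z_p(t)^2$. This may require square roots of the initial $X_v$, which do not affect the Laurent property of $T$. At a special node, write $T_p(t)=\eta_F(t-\ell/2)Z_p(t)$.

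Take as variables the $\eta_F(t)$, the $Z_p(t)$, and the $T_p(t)$ at the remaining inner nodes of $S$. Variables at distinct nodes are independent symbols, even when the nodes are mirror images. Each $T_p(t)$ is now a monomial with coefficient in $\Gamma$, and the last line of (5.2) is an identity of monomials. The relations at reflex, cone and special nodes become

$$
\eta_F(t+1)\,\eta_{F'}(t-1-\ell)=\gamma T_a(t)+\gamma'T_b(t),\qquad
Z_p(t+1)Z_p(t-1)=\gamma T_a(t)+\gamma'T_b(t).\tag{6.2}
$$

At a cone, we took a square root. At a reflex node, we canceled the common factor of its two neighbors along $\partial S$. At a special node, we canceled the common factor of $p_{\ell/2-1}$ and $p_{\ell/2+1}$, which we call its *canceled neighbors*. In each case $a,b$ are the two remaining neighbors.

The two monomials in each resulting relation are coprime. To see this, suppose that two consecutive neighbors of a node $q$, joined to $q$ by edges not in $\partial S$, share a variable. They are distinct by nondegeneracy, so by (6.1) both are flat. The fourth corner of their cell is then convex, and they occupy positions $s-1,s+1$ on one track. Sharing a variable forces $F=F'$ and $s=\ell/2$. So they are exactly the canceled neighbors of a special node.

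Performing the relations in order of time gives a binomial recurrence. We now check the hypothesis of Proposition 4.1.

### 6.2. Variables off the boundary

For an edge $pq$ not in $\partial S$, let $q',q''$ be the other neighbors of $q$ in the two cells containing this edge. Put

$$R_{pq}(t)=\frac{T_q(t+1)T_q(t-1)}{T_{q'}(t)T_{q''}(t)}.$$

Suppose that a variable $\xi$ divides $T_p(t)$. Then

$$R_{pq}(t)\equiv_\xi1,\quad\text{unless $q$ is special and $p$ is a canceled neighbor of $q$.}\tag{6.3}$$

Indeed, $q$ is not convex. If $q$ is flat, then $R_{pq}(t)=1$. If $q$ is a cone, it is the square of a $\xi$-truncation. In the other cases it is a $\xi$-truncation.

Let $\rho_p(t)$ be the ratio of the two monomials in the relation at $p$. For an inner node $p$ with neighbors $p_1,\dots,p_4$,

$$\rho_p(t-1)\rho_p(t+1)=\frac{R_{pp_1}(t)R_{pp_3}(t)}{R_{pp_2}(t)R_{pp_4}(t)}\equiv_\xi1\quad\text{whenever }\xi\mid T_p(t).\tag{6.4}$$

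For a cone $p$, the same holds with $R_{pq}(t)/R_{p\bar q}(t)$ in the middle. This verifies the hypothesis for the variables $T_p(t)$ and $Z_p(t)$.

### 6.3. Variables on the boundary

Let $\xi=\eta_F(m)$ with $m\geq2$. Shift time so that $m=0$, and write $\equiv$ for $\equiv_\xi$. We must compare $\rho_F(-1)$ with $\rho_{F'}(\ell+1)$.

On either track from $F$, the variable $\xi$ divides $T_{p_s}(s)$. Let the cell along the edge $p_sp_{s+1}$ have remaining corners $a$, adjacent to $p_s$, and $b$, adjacent to $p_{s+1}$. Define

$$
A_s=\frac{T_{p_{s+1}}(s-1)\,T_a(s+1)}{T_{p_s}(s)\,T_b(s)},\qquad
B_s=\frac{T_{p_s}(s+2)\,T_b(s)}{T_{p_{s+1}}(s+1)\,T_a(s+1)}.
$$

If $p_s$ is flat, the relation at $p_s$ gives

$$A_s=A_{s-1}R_{p_sa}(s),\qquad B_s=B_{s-1}R_{p_sa}(s)^{-1}.\tag{6.5}$$

If $p_s$ is convex, with opposite corner $o$, then

$$
A_{s-1}=B_s=\frac{c_{p_s}T_o(s)}{T_{p_s}(s)},\qquad
B_{s-1}=A_s=\frac{T_{p_{s-1}}(s+1)T_{p_{s+1}}(s-1)}{T_{p_s}(s)T_o(s)}.\tag{6.6}
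$$

Thus, apart from the exception in (6.3), flat nodes preserve the classes of $A$ and $B$, and convex nodes exchange them.

Mark the quantities for the other track with a tilde. Let $d$ be the corner opposite $F$ in the middle one of its three cells. Applying (6.3) to the edge $Fa$ gives

$$A_0\equiv\frac{T_{p_1}(-1)\,T_d(0)}{T_F(0)\,T_a(-1)}.$$

The same computation applies to the other track, and with time reversed at $F'$. With suitable orderings of the two monomials, we obtain

$$A_0/\tilde A_0\equiv\rho_F(-1),\qquad B_{\ell-1}/\tilde B_{\ell-1}\equiv\rho_{F'}(\ell+1).\tag{6.7}$$

Suppose first that this boundary component gives no special node. If both tracks have an odd number of convex nodes, then $A_0\equiv B_{\ell-1}$ and $\tilde A_0\equiv\tilde B_{\ell-1}$, as required. If the tracks are mirror images, their monomials (6.1) coincide. Then $A_sB_s=\tilde A_s\tilde B_s$ for all $s$, so the two ratios in (6.7) are equivalent up to inversion.

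Finally, suppose that there is a special node $q$, and put $s=\ell/2$. Both tracks go around the whole component. Its number of convex nodes is odd, so the numbers met before $p_s$ on the two tracks have the same parity. The exceptional factors in (6.5) therefore contribute to the quotient of the two ratios in (6.7) the monomial

$$
\frac{R_{p_{s-1}q}(s-1)}{R_{p_{s+1}q}(s-1)}\cdot\frac{R_{p_{s-1}q}(s+1)}{R_{p_{s+1}q}(s+1)}=\big(\rho_q(s-1)\rho_q(s+1)\big)^{\pm1}
$$

or its inverse. Since $\xi$ divides $T_q(s)$, this is $\equiv1$ by (6.4).

Proposition 4.1 now proves Theorem 6.2. ∎

**Example 6.3.** The Young diagram $(4,2)$ has perimeter $12$, one notch and one inner node. Write $Y_k$ for the successive values of $\eta_F$ and $Z_k$ for the values at the inner node. With all coefficients equal to $1$, the recurrence reads

$$Y_kY_{k+7}=Y_{k+3}Y_{k+4}+Z_k,\qquad Z_kZ_{k+1}=Y_{k+1}Y_{k+3}Y_{k+5}Y_{k+7}+Y_{k+2}Y_{k+4}^2Y_{k+6}.$$

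This is the sporadic example of [GP, §10.2], where quadratic growth was observed numerically.

## 7. Proof of Theorems 1.2(1) and 1.3

Let $\Pi$ be balanced. The posets in Lemma 6.1(3) are graded forests up to duality, and rowmotion on them is periodic [GR1]. So we may assume that $\Pi$ is nondegenerate.

The labels $\alpha,\beta$ do not affect degrees. If we can take $\alpha=\beta$, divide all labels by this number. Otherwise $\Pi$ is convex by Lemma 6.1(2), and $P$ is graded. Changing $\alpha,\beta$ then multiplies $X_v(t)$ by a constant depending only on $t$ and the row of $v$.

Let $\omega$ be the order, or minus the degree, in one initial variable. On subtraction-free expressions, $\omega$ turns sums into minima. Since $W$ is conserved and $\omega(W)\ge-1$, all $\omega(X_v(t))$ are bounded. Let $u(x,t)$ be the value of $\omega(T)$ at the lowest node of column $x$. By (5.3),

$$\omega(T_p(t))=u(x,t)+O(1)\quad\text{for every node $p$ in column $x$.}$$

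In a non-extreme column, each monomial on the right of (5.2) has one factor from each adjacent column. In an extreme column, both factors come from the single adjacent column. Extending $u$ by reflection in the extreme columns gives

$$u(x,t+1)+u(x,t-1)=u(x-1,t)+u(x+1,t)+O(1).$$

By the discrete d'Alembert formula, $u(x,t)$ is a signed sum of $O(t)$ initial values and $O(t^2)$ bounded error terms. Hence $u(x,t)=O(t^2)$.

By Theorem 6.2, each $T_p(t)$ is therefore a Laurent polynomial with all exponents $O(t^2)$. Formula (5.3) proves Theorem 1.2(1).

Every octagon is the set of cells satisfying

$$x_0\le x\le x_1,\quad y_0\le y\le y_1,\quad a_0\le x+y\le a_1,\quad b_0\le x-y\le b_1,$$

with all bounds attained. If $x_0=x_1$, it is an antichain and rowmotion is periodic. Otherwise, relax the last three pairs of bounds by $1$. The resulting convex polygon $\Pi$ has its vertices at nodes, because any corner of its bounding box that is not a node is cut off by a diagonal bound. The octagon is $P(\Pi)$.

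A cylindric poset of [GP, §13] is $P(\Pi)$ for a horizontal strip $\Pi$ taken modulo $x\mapsto x+2n$. It is graded, and $S$ is a torus with only inner nodes. Proposition 5.1, formula (6.4) and the degree estimate apply unchanged, with $u$ periodic in $x$.

Theorem 1.3 now follows from Proposition 3.1. ∎

## 8. Counting singularities

Now let $P=P(N\Pi)$ for an arbitrary polygon $\Pi$, and consider (5.1) for all $t\in\mathbb Z$. Let $\nu$ be a prime of the state $(0,1)$, and put $n_v(t)=\nu(X_v(t))$.

For a node $p$, write $b,l,r,u$ for the cells below, to the left of, to the right of, and above it. Call $p$ *active* if $l,r\in P$, and in that case put $Y_p(t)=X_r(t)/X_l(t)$. We say that $\nu$ has a *cancellation* at $(p,t)$ if $\nu(1+Y_p(t))>0$, and a *visit* at $(p,t)$ if $\nu(Y_p(t))\neq0$. If there is no cancellation at time $t$, then

$$n_v(t+1)+n_v(t-1)=\min_{w\gtrdot v}n_w(t)+\max_{w\lessdot v}n_w(t).\tag{8.1}$$

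**Lemma 8.1.** *Suppose that $\nu$ has a cancellation at $(p,t)$, and consider either state containing time $t$.*

1. *We have $\nu(1+Y_p(t))=1$, and the state has no other cancellation. Its tight edges consist of the two edges from a common lower cover to $l,r$, or the two edges from $l,r$ to a common upper cover, or both pairs, or neither.*
2. *Assume that $b\in P$ and that each lower cover of $b$ has a second upper cover. Assume also that some lower cover and some upper cover of $l$ or $r$ are not common to both. Then $n$ vanishes on the row of $u$ and all lower rows, except that possibly $n_b=1$ or $n_u=-1$. If $u\notin P$ or $n_u=0$, then $n$ also vanishes on all higher rows.*

*Proof.* In Lemma 2.1 we must have $f=1+Y_p(t)$. By Lemma 2.2, the terms of $W_{-1}$ cancel under $X_r=-X_l$. Two terms can cancel only if they differ by exchanging $l$ and $r$. This proves (1).

The function $n$ weakly increases along non-tight edges. Chains through the non-common covers give $0\le n_l=n_r\le0$. Chains through other elements of that row have no tight edge, so $n$ vanishes on the row. From any lower element other than $b$, we can go down to $\hat0$, and go up to this row or to $\hat1$, without meeting $b$. So $n$ vanishes there too. The remaining assertions follow in the same way from (1). ∎

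In particular, a state has no cancellation if it has two disjoint tight edges between the same two rows, or two tight edges far apart.

Call $p$ *regular* if all four of its cells lie in $P$ and the assumptions of Lemma 8.1(2) hold together with their duals. Every node of $N\Pi$ at distance at least $5$ from the boundary is regular. At a cancellation at a regular node, $n$ is supported on $\{b,u\}$, and (5.1) gives

$$n_b(t-1)+n_b(t+1)=1,\qquad n_u(t-1)+n_u(t+1)=-1.$$

So each active neighbor of $p$ is visited at time $t-1$ or $t+1$. Call a visit at time $t$ *free* if $\nu$ has no cancellation at a regular node at times $t\pm1$.

Assume from now on that the entropy is zero, and fix $0<\theta<1$. Give a cancellation or visit of $\nu$ at time $t$ the weight $\theta^{|t|}\deg\nu$, where $\deg\nu$ is the degree of the corresponding projective hypersurface. Put

$$h_p=\sum_t\theta^{|t|}\deg Y_p(t).$$

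This is positive, and it is finite because $\phi$ and $\phi^{-1}$ both have zero entropy.

Since $Y_p(t)$ is subtraction-free, $1+Y_p(t)$ does not vanish along a coordinate hyperplane or the hyperplane at infinity. Hence the cancellations at $p$ have total weight exactly $h_p$. Visits are zeros or poles of $Y_p(t)$, so their total weight is at most $2h_p$. Let $2\sigma_p$ be the total weight of the free visits at $p$.

Each visit arises from at most two cancellations at regular nodes, one at each adjacent time. Therefore every active node $q$ satisfies

$$h_q\ \ge\ \frac\theta4\sum_{p\text{ a regular neighbor of }q}h_p\ +\ \sigma_q.\tag{8.2}$$

Let $G(p,q)$ be the Green function of simple random walk on the nodes, killed on leaving the regular nodes. Write $A\gtrsim B$ if $A\ge(1-o(1))B$ as $\theta\to1$ with $N$ fixed. Iterating (8.2) gives the following.

**Proposition 8.2.** *If the entropy is zero, then $h_p\gtrsim\sum_qG(p,q)\sigma_q$ for every regular node $p$.*

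We use two standard facts about planar random walk.

- The potential kernel is $\frac2\pi\log|q|+\text{const}+O(|q|^{-2})$ [LL, Theorem 4.4.4].
- A positive harmonic function on a disk has comparable values on the concentric disk of half the radius, with an absolute constant. This is Harnack's inequality [LL, Theorem 6.3.9].

Let $H$ be a horizontal or vertical half-plane, and let $d(q)$ be the distance from $q$ to its boundary. By reflection, the Green function of $H$ satisfies, for fixed $p$,

$$G_H(p,q)=\frac4\pi\,\frac{d(p)d(q)}{|q-p|^2}+O(|q-p|^{-2}).\tag{8.3}$$

If all nodes of $H$ within distance $\varepsilon N$ of $p$ are regular, the maximum principle gives

$$G(p,q)\ge G_H(p,q)-\frac{C}{\varepsilon N}\qquad\text{for }q\in H,\ |q-p|\le\varepsilon N.\tag{8.4}$$

## 9. Proof of Theorem 1.2(2)

Let $\Pi$ be unbalanced. We assume that $P(N\Pi)$ has zero entropy and obtain a contradiction for large $N$. Fix a small $\varepsilon>0$ depending on $\Pi$. Positive constants $c,C$ are independent of $N$ and $\theta$. We freely use the symmetries $t\mapsto-t$ and $x\mapsto-x$, and the symmetry $y\mapsto-y$ combined with $X\mapsto X^{-1}$.

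Suppose that in the state $(t-1,t)$ we have $n_v(t)=-1$, while $n$ vanishes on the rest of the row of $v$ and on all lower rows. As long as no cancellation occurs, (8.1) determines the $j$-th row below $v$ at time $t+j$: the order is $-1$ on the elements less than $v$, and $0$ elsewhere. This holds regardless of the higher rows. We call it a *falling front* from $v$. Until it meets the boundary, its right end visits the nodes $v+(j+1,-j)$. *Rising fronts* are defined dually.

### 9.1. A reflex vertex that is not a notch

Place such a vertex at the origin, and describe it by the compass directions of its two sides. Up to symmetry there are six possibilities, grouped into three cases below. In each case we choose an active node $F$ and show that a cancellation at $(F,0)$ starts a front.

**Case A: (W, NW), (W, N) or (W, NE).** Take $F=(-1,-1)$. The cell $l$ is maximal, and $r$ has the single upper cover $e=(1,0)$. By Lemma 8.1 and (5.1), after possibly reversing time, the only nonzero order in the state $(0,1)$ is $n_b(1)=1$. The nonzero orders at the next three times are:

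- at time $2$, order $1$ on $l$ and $r$;
- at time $3$, order $1$ on $e$;
- at time $4$, order $-1$ on $l$, and order $1$ on the upper covers of $e$.

No cancellation intervenes. In the states $(1,2)$ and $(2,3)$, the tight edge $l\lessdot\hat1$ has no partner. In the state $(3,4)$, there are tight edges both into $l$ and out of the row $y=1$. So a falling front starts from $l$ at time $4$.

**Case B: (NW, N).** Take $F=(-1,1)$. Its right cell $r=(0,1)$ lies on the vertical side, and $u\notin P$. Again we may assume that $n_b(1)=1$ is the only nonzero order in the state $(0,1)$. A rising front starts from $b$.

**Case C: (SW, NW) or (SW, N).** Take $F=(1,-1)$. We have $n_b(-1)+n_b(1)=1$, so we may assume $n_b(-1)=0$. If $n_u(-1)=-1$, a falling front starts from $u$, running backward in time.

Otherwise $n=0$ in the state $(-1,0)$. Then $n_b(1)=1$ and $n_u(1)=-1$. Both $X_l(2)X_l(0)$ and $X_r(2)X_r(0)$ have leading term $X_b(1)X_u(1)$, so there is another cancellation at $(F,2)$. The cell $(0,1)$ has $u$ as its only lower cover, and hence has order $-1$ at time $2$. Now (5.1) gives $n_b(3)=0$ and $n_u(3)=-1$. A falling front starts from $u$ at time $3$.

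In every case, Lemma 8.1(1) excludes a cancellation at the starting time of the front. For the next $2\varepsilon N$ steps, its leading row supplies two disjoint tight edges between the same two rows, so cancellations remain excluded. The front thus produces free visits at nodes

$$q_j=q_0+j(1,\pm1),\qquad 1\le j\le\varepsilon N.$$

The time of such a visit determines the time of the original cancellation up to four choices. Therefore $\sigma_{q_j}\gtrsim h_F/8$.

The ray $(q_j)$ points into the half-plane $H=\{y<-5\}$ in Case A, and into $H=\{x>5\}$ in Cases B and C. In all cases the nodes $F+i(1,-1)$, $1\le i\le10$, are regular. Let $p\in H$ be the last of them. Then (8.2), Proposition 8.2, (8.3) and (8.4) give

$$h_F\gtrsim c\,h_p\gtrsim\frac c8\,h_F\sum_jG(p,q_j)\ge(c'\log N-C)\,h_F.$$

This is impossible for large $N$.

### 9.2. All reflex vertices are notches

From a notch, send two points along the boundary in opposite directions at equal speed. Each turns back at a vertex of angle $\pi/4$, and stops on reaching a notch or a vertex of angle $3\pi/4$. Since $\Pi$ is unbalanced, there is a notch $F$ for which the two points do not stop at the same vertex at the same time. Place $F$ at the origin, with its sides going up.

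Consider a cancellation at $(F,0)$. As before, we may assume that $n_b(1)=1$ is the only nonzero order in the state $(0,1)$.

**Two pulses.** We describe the subsequent solution of (8.1) on the surface $S$. Put $\tau_p(t)=1$ at the nodes $t-1$ steps along the two tracks from $F$, and at their mirror images, and put $\tau_p(t)=0$ elsewhere. There is one modification: at a vertex of angle $\pi/4$, the value is $2$, and the opposite corner of its cell gets the value $1$.

Direct substitution shows that $\tau$ satisfies the min-plus version of (5.2) until a pulse reaches a reflex node. Proposition 5.1 is a subtraction-free identity, so

$$n_v(t)=\tau_{v+(0,1)}(t)-\tau_{v-(0,1)}(t)$$

satisfies (8.1). Along a side, each pulse is a moving boundary cell, of order $1$ on the upper boundary and of order $-1$ on the lower boundary.

**Scattering.** Consider a pulse that stops first, say on the upper boundary. Let $v$ be the last cell it reaches. This is the cell beside the notch, or the cell below the vertex of angle $3\pi/4$. Each lower cover of $v$ has a second upper cover. By (8.1), two steps after $v$ has order $1$, it has order $-1$, and all nearby orders vanish. So a falling front starts from $v$, and one of its ends moves along the inward normal to the diagonal side. At this time the other pulse is at distance at least $cN$. It cannot affect the front for $2\varepsilon N$ steps.

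No cancellation occurs during this process. While both pulses are on their first sides, they give two disjoint tight edges between the same two rows. Afterwards $n$ has two parts with supports far apart. Each part stays nonzero, since (8.1) is local and invertible. Each therefore has an edge along which $n$ decreases, and that edge is tight by Lemma 2.2. Lemma 8.1(1) then excludes a cancellation. Thus this solution of (8.1) gives the actual orders.

**Counting visits.** Let $a=(1,-1)$ and $a'=(-1,-1)$. All interior nodes within distance $2\varepsilon N$ of $F$ are regular.

Let $E$ be the set of interior nodes adjacent to the boundary and within distance $\varepsilon N$ of $F$. Each cancellation at $F$ produces a free visit at every node of $E$. Distinct cancellations produce distinct visits, since the pulses travel for more than $2\varepsilon N+2$ steps without a cancellation. Hence $\sigma_q\gtrsim h_F/2$ for $q\in E$.

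In the infinite wedge at $F$, random walk reaches the boundary almost surely. Each interior node adjacent to the boundary has exactly one boundary neighbor. So the expected total time spent at such nodes is $4$, and

$$\sum_{q\in E}G(a,q)\ge4-\delta_N,\qquad\text{where }\delta_N\to0\text{ as }N\to\infty.\tag{9.1}$$

Let $E'$ be the set of nodes visited by the inward end of the scattered front at steps $\varepsilon N/2\le j\le\varepsilon N$. These visits are free, and each arises from at most two cancellations at $F$. So $\sigma_q\gtrsim h_F/4$ for $q\in E'$.

For a small fixed $\delta>0$, (8.3) and (8.4) give $G(a,q)\ge c/N$ at a node $q$ about $\delta N$ below $F$. The nodes of $E'$ are at distance at least $cN$ from the boundary. They can be joined to $q$ by a bounded number of overlapping disks of radius proportional to $N$, staying away from the boundary. Harnack's inequality gives $G(a,\cdot)\ge c/N$ on $E'$, with a smaller $c$. Consequently

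$$\sum_{q\in E'}G(a,q)\ge c_0>0,\tag{9.2}$$

with $c_0$ independent of $N$.

The estimates (9.1) and (9.2) also hold for $a'$. By (8.2) and Proposition 8.2,

$$h_F\gtrsim\frac{h_a+h_{a'}}4\gtrsim\frac12\Big(\frac{4-\delta_N}2+\frac{c_0}4\Big)h_F=\Big(1+\frac{c_0}8-\frac{\delta_N}4\Big)h_F.$$

For large $N$, letting $\theta\to1$ gives a contradiction. This completes the proof of Theorem 1.2. ∎
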